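\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hLip}{\textbf{(Lip)}}
\newcommand{\hHol}{\textbf{(H\"ol)}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Multilevel Particle Approximation for McKean--Vlasov SDEs\\ at Optimal Cost}
\author{Claude}
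\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For McKean--Vlasov SDEs with smooth pairwise kernels, the iterative multilevel method of Szpruch, Tan and Tse computes expectations with root-mean-square error $\eps$ at cost $\eps^{-4}|\log\eps|^3$. Later work reached $\eps^{-3}$ under stronger smoothness assumptions, and $\eps^{-2-\delta}$ for special classes of equations.

We construct an estimator with the optimal cost $O(\eps^{-2})$. It allows interaction in both the drift and the diffusion, and it needs only Lipschitz data with H\"older continuous first derivatives. For data that are merely Lipschitz, we obtain cost $O(\eps^{-2}|\log\eps|^4)$ in general, and $O(\eps^{-2}|\log\eps|^2)$ for moment interactions and for pairwise interaction in the drift only. We prove that neither power of the logarithm can be lowered, with constants independent of the dimension, by any algorithm based on function values. In particular, the classical multilevel Euler method is optimal in this sense for SDEs without interaction.
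\end{abstract}

\section{Introduction}

McKean \cite{McK} introduced diffusions whose coefficients depend on their own law in order to represent solutions of nonlinear parabolic equations. Fix $T>0$, let $W$ be an $r$-dimensional Brownian motion and put $Z_t=(t,W_t)\in\R^{1+r}$. Given $f:\R^d\times\R^d\to\R^m$ and $G:\R^d\times\R^m\to\R^{d\times(1+r)}$, we study the equation
\begin{equation}\label{eq:mkv}
dX_t=G\big(X_t,f[X_t,\mu_t]\big)\,dZ_t,\qquad \mu_t=\mathrm{Law}(X_t),\qquad X_0=\xi\sim\mu_0,
\end{equation}
where $f[x,\mu]:=\int f(x,y)\,\mu(dy)$. The first column of $G$ is the drift and the remaining columns form the diffusion matrix. The choice $f=(b,\sigma)$, $G(x,u)=u$ gives the equation with interacting kernels,
\begin{equation}\label{eq:kernels}
dX_t=b[X_t,\mu_t]\,dt+\sigma[X_t,\mu_t]\,dW_t .
\end{equation}
Our aim is to compute $\E[P(X_t)]$ with root-mean-square error $\eps$.

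The Euler scheme for the particle system associated with \eqref{eq:kernels} needs about $\eps^{-5}$ operations. Szpruch, Tan and Tse \cite{STT} combined Picard iteration with the multilevel Monte Carlo (MLMC) method of Heinrich and Giles \cite{Hei,Gil}. Their error bound gives cost $\eps^{-4}|\log\eps|^3$ for twice differentiable kernels \cite[Theorems 1.1 and 4.5]{STT}. Szpruch and Tse \cite{ST} obtained $\eps^{-3}$, time discretisation included, for kernels with four derivatives. Multi-index estimators reach $\eps^{-2}|\log\eps|^2$ if certain rates for mixed differences are assumed \cite{HT,BHST}.

Unconditional bounds close to $\eps^{-2}$ are known for special classes. Hutzenthaler, Kruse and Nguyen \cite{HKN} proved $\eps^{-2-\delta}$, for every $\delta>0$, for Lipschitz $b$ and additive noise. They describe this as a partial answer to the question of whether $\eps^{-2}$ is attainable. For nonconstant Lipschitz $\sigma$, Neufeld, Nguyen and Schmocker \cite{NNS} proved $\eps^{-4-\delta}$ and left $\eps^{-2-\delta}$ open. Both papers approximate a path of $X$ in $L^2$. Bouillon and Samaey \cite{BS} recently proved $\eps^{-2-\delta}$ for a version of Ricketson's scheme \cite{Ric}, when the data are Lipschitz and $f(x,y)$ does not depend on $x$.

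In this article we attain $\eps^{-2}$ under assumptions weaker than those of \cite{STT}. We also determine how much more is needed, uniformly in the dimension, when the data are only Lipschitz.

\subsection{Antithetic Picard method}

An MLMC estimator has cost $O(\eps^{-2})$ if the variance of its corrections decays at a higher rate than their cost grows. For \eqref{eq:mkv} there are three obstacles. Halving the time step produces an error whose variance is inversely proportional to the cost. Doubling the number of samples in the mean field does the same. Finally, if every sample is used at every time step, the two costs multiply.

We remove the first obstacle with the antithetic Milstein coupling of Giles and Szpruch \cite{GS}. We remove the second by splitting the samples into halves, as in \cite{HT,ST}. For the third, we expand $f$ to first order along the path and use a sample of level $k$ at only $2^k$ times. These devices are placed inside a multilevel Picard recursion of the kind used in \cite{EHJK,HKN}, which provides the necessary independence. The main work is to show that all first-order errors cancel simultaneously, at every depth of the recursion.

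\subsection{Main results}

The assumptions and the cost model are stated in Section \ref{sec:ass}. The hypotheses of \cite{STT} imply \hLip{} and \hHol; see Lemma \ref{lem:stt}.

\begin{theorem}\label{thm:smooth}
Assume \hLip{} and \hHol. There is a constant $C$, depending only on $T,K,\alpha,q$ and the moments of $\mu_0$, with the following property. For every $\eps\in(0,e^{-1})$ one can compute, at cost at most $C\eps^{-2}$, random signed measures $(\cM_t)_{t\in[0,T]}$ such that
\[
\sup_{0\le t\le T}\E\Big[\big(\langle\cM_t,P\rangle-\E[P(X_t)]\big)^2\Big]\le\eps^2 .
\]
There is also an unbiased estimator of $\E[P(X_t)]$ whose variance and expected cost are at most $C$.
\end{theorem}

The order $\eps^{-2}$ is optimal when $\mu_0$ is accessed by sampling. Indeed, for $G=0$ the problem includes the estimation of the mean of a Bernoulli variable. The algorithm evaluates first derivatives of $f$ and $G$. Difference quotients may be used instead, at the price of a factor of order $d+m$ (Remark \ref{rem:fd}).

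\begin{theorem}\label{thm:lip}
Assume \hLip. There is a constant $C=C(T,K)$ such that the mean-square error bound of Theorem \ref{thm:smooth} is achieved, using function values only, at cost at most $C\eps^{-2}|\log\eps|^4$. At the same cost one obtains a process $Y$ with $\sup_t\E|Y_t-X_t|^2\le\eps^2$. The cost is at most $C\eps^{-2}|\log\eps|^2$ in each of the following cases:
\begin{itemize}
\item[(a)] $f(x,y)$ does not depend on $x$;
\item[(b)] the equation has the form $dX_t=b[X_t,\mu_t]\,dt+\sigma(X_t)\,dW_t$.
\end{itemize}
\end{theorem}

The general bound answers the question in \cite{NNS}. Cases (a) and (b) improve the mean-square results of \cite{BS} and \cite{HKN}, respectively. It is natural to ask whether the logarithms can be removed here too. They cannot.

\begin{theorem}\label{thm:lower}
There are absolute constants $K_0,c>0$ with the following property. Let $T=1$, $\kappa\in\{0,1\}$ and $N\ge16$. Then there exist $d$, $r$ and $\mu_0$ such that every adaptive randomised algorithm that uses at most $N$ values of $\sigma$ and $P$ has root-mean-square error at least
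\[
c\,(\log N)^{1+\kappa}N^{-1/2}
\]
for $\E[P(X_1)]$, for some equation \eqref{eq:kernels} with $b=0$ that satisfies \hLip{} with $K=K_0$. For $\kappa=0$ the kernel $\sigma(x,y)$ of this equation does not depend on $y$.
\end{theorem}

Taking $\kappa=1$ shows that the exponent $4$ in Theorem \ref{thm:lip} is sharp. Taking $\kappa=0$ gives an SDE without interaction, which belongs to both (a) and (b). So the exponent $2$ is sharp as well, and so is the cost $\eps^{-2}|\log\eps|^2$ of the multilevel Euler method \cite{Gil}. The closest earlier lower bounds that we know concern functionals of the whole path, use a different cost model and leave a logarithmic gap \cite{CDMR}. The dimension in Theorem \ref{thm:lower} grows with $N$. We do not determine whether logarithms are needed under \hLip{} in a fixed dimension.

\subsection{Notation}

We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|$ for the induced operator norms, and $\|\zeta\|_p=(\E|\zeta|^p)^{1/p}$. Further, $\langle\mu,g\rangle=\int g\,d\mu$, $\mathcal W_p$ is the Wasserstein distance, and $\partial f$ is the derivative of $f$ in its first argument. Let $h_\ell=T2^{-\ell}$, let $\Pi^\ell=\{0,h_\ell,\dots,T\}$, and let $\eta_\ell(t)$ be the largest point of $\Pi^\ell$ not exceeding $t$. Constants $C$ may change from line to line. They never depend on $d,r,m$, on levels or on times.

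\section{The antithetic Picard algorithm}

\subsection{Assumptions and cost model}\label{sec:ass}

\begin{assumption}\hfill
\begin{itemize}
\item[\hLip] The functions $f,G,P$ are $K$-Lipschitz and have norm at most $K$ at the origin, and $\|\xi\|_2\le K$.
\item[\hHol] The law $\mu_0$ has moments of all orders. For some $\alpha\in(0,1]$ and $q\ge0$, each $g\in\{f,G,P\}$ is differentiable and satisfies
\[
\|Dg(z)-Dg(z')\|\le K(1+|z|+|z'|)^q\,|z-z'|^\alpha .
\]
\end{itemize}
\end{assumption}

Under \hLip, equation \eqref{eq:mkv} has a unique square-integrable strong solution, by the fixed point argument of \cite{Szn}. We abbreviate
\[
\Phi^*_t=f[X_t,\mu_t],\qquad A^*_t=G(X_t,\Phi^*_t).
\]

We charge one unit for each of the following: an evaluation of $f$, $G$ or $P$; a draw of an initial value, a Gaussian vector or an index; a sum or product of vectors, matrices or tensors. In Theorem \ref{thm:smooth} we also charge one unit for an evaluation of $\partial f$ or $DG$. Counting scalar operations instead multiplies the cost by a polynomial in $d,r,m$.

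\subsection{Construction of the scheme}

For a linear map $B:\R^d\to\R^{d\times(1+r)}$ and a matrix $A\in\R^{d\times(1+r)}$, define the tensor $B\star A$ by
\[
(B\star A)(z\otimes z')=B(Az)\,z' .
\]
Then $|B\star A|\le\|B\|\,|A|$. For $z=(z_0,w)\in\R^{1+r}$ put
\[
Q(z)=\tfrac12\big(z\otimes z-z_0\,\mathrm{diag}(0,1,\dots,1)\big),\qquad z\wedge z'=\tfrac12(z\otimes z'-z'\otimes z).
\]
Direct expansion gives
\begin{equation}\label{eq:chen}
Q(z)+Q(z')+z\otimes z'=Q(z+z')+z\wedge z' .
\end{equation}
Set $\beta=\alpha/4$, and let $\ell_0$ be the least integer with $2^{2-\ell_0}\le1-2^{-\beta}$. Note that $\ell_0\ge3$.

We define two objects by joint induction on the level $\ell$. The first is a \emph{scheme}, whose output is a random path on $\Pi^\ell$. We denote the law of its value at $\eta_\ell(t)$ by $\nu^\ell_t$. The second is a \emph{packet}, a pair $\pi=(\pi^+_t,\pi^-_t)_{t\in[0,T]}$ of random probability measures with at most four atoms each, such that
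\begin{equation}\label{eq:packet}
\E\pi^+_t=\nu^\ell_t,\qquad \E\pi^-_t=\nu^{\ell-1}_t .
\end{equation}
The two components are constant between points of $\Pi^\ell$ and $\Pi^{\ell-1}$, respectively. At level $0$ the component $\pi^-$ is absent, and all terms that involve it are omitted.

For a path $U$, a measure $\nu$ and a packet $\pi$ of level $k$, put
\begin{align*}
\cT^k_t(U,\nu)&=f[U_{\eta_k(t)},\nu]+\partial f[U_{\eta_k(t)},\nu]\,(U_t-U_{\eta_k(t)}),\\
\phi^k_t(U,\pi)&=\cT^k_t(U,\pi^+_t)-\cT^{k-1}_t(U,\pi^-_t),\\
\psi^k_t(U,\pi)&=\partial f[U_{\eta_k(t)},\pi^+_t]-\partial f[U_{\eta_{k-1}(t)},\pi^-_t].
\end{align*}

The scheme of level $\ell$ has step $h=h_\ell$ and increments $z_t=Z_{t+h}-Z_t$. It consists of Picard sweeps $j=0,\dots,\ell-\ell_0$. For $j<0$ we set $U^j\equiv\xi$, $A^j=0$ and $M^j=0$. Sweep $j\ge0$ uses packets $\pi^{j,k,i}$ of level $k$, for $0\le k\le j$ and $1\le i\le2^{j-k}$. All packets are independent of one another and of $(\xi,W)$. Starting from $U^j_0=\xi$, the sweep computes, for $t\in\Pi^\ell\setminus\{T\}$,
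\begin{align}
(\Phi^j_t,\Psi^j_t)&=\sum_{k=0}^j2^{k-j}\sum_{i=1}^{2^{j-k}}(\phi^k_t,\psi^k_t)(U^{j-1},\pi^{j,k,i}),\label{eq:Phi}\\
A^j_t&=G(U^{j-1}_t,\Phi^j_t),\qquad B^j_t=DG(U^{j-1}_t,\Phi^j_t)\circ(I,\Psi^j_t),\qquad M^j_t=B^j_t\star A^{j-1}_t,\notag\\
U^j_{t+h}&=U^j_t+A^j_tz_t+M^j_tQ(z_t).\label{eq:step}
\end{align}
Here $(I,\Psi)$ is the map $x\mapsto(x,\Psi x)$. The output of the scheme is $U^{\ell-\ell_0}$.

If the packets are regarded as known at time $0$, all these processes are adapted. Let $\E_j$ denote conditional expectation given $\xi$, $W$ and the packets of the sweeps before $j$. By \eqref{eq:packet}, the sum in \eqref{eq:Phi} telescopes in the mean:
\begin{equation}\label{eq:mean}
\E_j\Phi^j_t=\cT^j_t(U^{j-1},\nu^j_t),\qquad \E_j\Psi^j_t=\partial f[U^{j-1}_{\eta_j(t)},\nu^j_t].
\end{equation}

\subsection{Construction of the packets}

At level $0$, take $\pi^+_t=\delta_\xi$. At level $\ell\ge1$, draw $\xi$, the increments $z_t$ and the packets $\pi^{j,k,i}$ once. Then make four runs with the same $\xi$.
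\begin{itemize}
\item Run 1 is the scheme of level $\ell$.
\item Run 2 is the same scheme with the same packets, but the two increments inside each interval of $\Pi^{\ell-1}$ are exchanged.
\item Runs 3 and 4 are schemes of level $\ell-1$, driven by the summed increments. For each $k\le j-1$, sweep $j-1$ of run 3 uses the first half of the packets $(\pi^{j,k,i})_i$. Sweep $j-1$ of run 4 uses the second half.
\end{itemize}
Let $V^1,\dots,V^4$ be the outputs. For $t\in\Pi^{\ell-1}$ put
\[
\pi^+_t=\tfrac12(\delta_{V^1_t}+\delta_{V^2_t}),\qquad \pi^-_t=\tfrac12(\delta_{V^3_t}+\delta_{V^4_t}).
\]
At a midpoint $t+h$, let $\pi^+_{t+h}$ be uniform on $V^1_{t+h}$, $V^2_{t+h}$ and their two \emph{reflections}. The reflection of $V^v_{t+h}$ is obtained by repeating the last step \eqref{eq:step} with the sign of the Brownian increment reversed.

Reflection preserves the joint law of $(V^v_t,V^v_{t+h})$, and each run has the law of the scheme of its level. Hence \eqref{eq:packet} holds. We write $\diam\pi_t$ for the diameter of the union of the supports of $\pi^+_t$ and $\pi^-_t$.

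\section{Error analysis}

Throughout this section we assume \hLip{} and \hHol. The standard inequalities that we use are collected in Lemmas \ref{lem:bdg} and \ref{lem:X}.

\subsection{Strong error}

\begin{lemma}\label{lem:strong}
Let $p\ge2$ and $0<\theta<1/2$. For the scheme of any level $\ell$, for $0\le j\le\ell-\ell_0$ and at all grid times,
\[
\|U^j_t-X_t\|_p+\|\Phi^j_t-\Phi^*_t\|_p+\|A^j_t-A^*_t\|_p\le C2^{-\theta j}.
\]
For a packet of level $k$ and all $t$, we have $\|\diam\pi_t\|_p\le C2^{-\theta k}$.
\end{lemma}

\begin{proof}
Fix $\bar\ell$ and define
\[
u(t)=1+\sup\big\{2^{\theta j}\|U^j_{\eta_\ell(s)}-X_s\|_p:\ \ell\le\bar\ell,\ -\ell_0\le j\le\ell-\ell_0,\ s\le t\big\}.
\]
This is finite, because the recursion is finite and all moments exist. The constants below do not depend on $\bar\ell$.

Consider a packet of level $1\le k\le\bar\ell$, and let $s=\eta_{k-1}(t)$. Let $\tilde X$ be the solution driven by the Brownian motion of run 2. In $L^p$, each $V^v_s$ is within $Cu(t)2^{-\theta k}$ of $X_s$ or $\tilde X_s$. Moreover $\|X_s-\tilde X_s\|_p\le C2^{-k/2}$ by Lemma \ref{lem:X}. If $t\ge s+h_k$, then the step from $s$ to $s+h_k$, reflected or not, also has norm at most $Cu(t)2^{-\theta k}$. Therefore
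\begin{equation}\label{eq:diam}
\|\diam\pi_t\|_p\le Cu(t)2^{-\theta k}.
\end{equation}

Now consider sweep $j$ and write $U=U^{j-1}$. Comparison with $X$ gives $\|U_t-U_{\eta_k(t)}\|_p\le Cu(t)2^{-\theta k}$ for $k\le j$. For $k\ge1$, \hLip{} yields
\[
|\phi^k_t(U,\pi)|\le K\diam\pi_t+2K|U_t-U_{\eta_k(t)}|+2K|U_t-U_{\eta_{k-1}(t)}| .
\]
So $\|\phi^k_t\|_p\le Cu(t)2^{-\theta k}$. This also holds for $k=0$, by linear growth. Since $\theta<1/2$, Lemma \ref{lem:bdg}(c) gives
\[
\|\Phi^j_t-\E_j\Phi^j_t\|_p\le Cu(t)\sum_{k\le j}2^{(k-j)/2}2^{-\theta k}\le Cu(t)2^{-\theta j}.
\]
By \eqref{eq:mean},
\[
|\E_j\Phi^j_t-\Phi^*_t|\le K\big(|U_{\eta_j(t)}-X_t|+|U_t-U_{\eta_j(t)}|+\mathcal W_1(\nu^j_t,\mu_t)\big).
\]
Each term on the right has $L^p$ norm at most $Cu(t)2^{-\theta j}$. Hence
\begin{equation}\label{eq:PhiA}
\|\Phi^j_t-\Phi^*_t\|_p+\|A^j_t-A^*_t\|_p\le Cu(t)2^{-\theta j}.
\end{equation}

Since $\|\psi^k_t\|\le2K$, we have $\|B^j_t\|\le C(j+1)$, and so $\|M^j_t\|_p\le C(j+1)u(t)$. For $t\in\Pi^\ell$,
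\[
U^j_t-X_t=\int_0^t\big(A^j_{\eta_\ell(s)}-A^*_s\big)\,dZ_s+\sum_{s\in\Pi^\ell,\ s<t}M^j_sQ(z_s).
\]
Apply Lemma \ref{lem:bdg}(a) and (b), the time regularity of $X$ and $A^*$, and the bound $h(j+1)^2\le C2^{-2\theta j}$. Indices $j<0$ contribute only a constant to $u$. We obtain
\[
u(t)^2\le C+C\int_0^tu(s)^2\,ds .
\]
Gronwall's lemma gives $u\le C$. The claims follow from this, \eqref{eq:diam} and \eqref{eq:PhiA}.
\end{proof}

\subsection{Variance of the corrections}

Put $\rho_j=2^{-j/2}$. We write $\zeta\prec a$, or $\zeta=O_\prec(a)$, if
\[
\|\zeta\|_p\le C_{p,\delta}\,2^{\delta j}a\qquad\text{for all }p\ge2\text{ and }\delta>0,
\]
uniformly in $\ell$, $j$, $t$ and in the levels $k\le j$. By H\"older's inequality such bounds can be multiplied, and factors $j+1$ can be dropped. Lemma \ref{lem:strong} gives
\begin{equation}\label{eq:first}
U^j_t-X_t,\ \ \Phi^j_t-\Phi^*_t,\ \ A^j_t-A^*_t\prec\rho_j,\qquad U^{j-1}_t-U^{j-1}_{\eta_k(t)},\ \ \diam\pi_t\prec\rho_k,
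\end{equation}
where $\pi$ has level $k$. Every point at which $f$, $G$ or $P$ is evaluated is $\prec1$. Hence the weight in \hHol{} is $\prec1$ as well.

We use Taylor's formula in the following form. Let $g$ be $G$, $P$, $f[\cdot,\nu^k_t]$, or $f(x,\cdot)$ with $x\prec1$. Let $\lambda$ be the difference of two probability measures on a set of at most eight points. Suppose that these points are $\prec1$ and that the set has diameter $\prec a$. Then
\begin{equation}\label{eq:taylor}
|\langle\lambda,g\rangle|\le K\Big|\int y\,\lambda(dy)\Big|+O_\prec(a^{1+\alpha}).
\end{equation}

Define $\Psi^*_t=\partial f[X_t,\mu_t]$, $B^*_t=DG(X_t,\Phi^*_t)\circ(I,\Psi^*_t)$ and $M^*_t=B^*_t\star A^*_t$.

\begin{lemma}\label{lem:M}
We have $\psi^k_t(U^{j-1},\pi^{j,k,i})\prec\rho_k^\alpha$ in operator norm, and $M^j_t-M^*_t\prec\rho_j^\alpha$.
\end{lemma}

\begin{proof}
The first bound follows from \hHol{} and \eqref{eq:first}. The second is trivial for $j=0$, so let $j\ge1$ and $A=A^{j-1}_t$. By \eqref{eq:first}, $A-A^*_t\prec\rho_j$ and
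\[
\|DG(U^{j-1}_t,\Phi^j_t)-DG(X_t,\Phi^*_t)\|\prec\rho_j^\alpha .
\]
Since $\|\Psi^j_t\|\prec1$, it remains to show that $(\Psi^j_t-\Psi^*_t)A\prec\rho_j^\alpha$ in Hilbert--Schmidt norm.

In \eqref{eq:mean}, couple $\nu^j_t$ with $\mu_t$ as in Lemma \ref{lem:strong}. This gives $\|\E_j\Psi^j_t-\Psi^*_t\|\prec\rho_j^\alpha$. The matrix $A$ is fixed under $\E_j$, so Lemma \ref{lem:bdg}(c) applies to the matrices $\psi^k_tA$. It gives
\[
(\Psi^j_t-\E_j\Psi^j_t)A\prec\sum_{k\le j}2^{(k-j)/2}\rho_k^\alpha\le(j+1)\rho_j^\alpha.\qedhere
\]
\end{proof}

By \hHol{} and Lemma \ref{lem:X}, $M^*_t$ changes by $O_\prec(h^{\alpha/2})$ when $t$ is replaced by $t+h$. The same holds when $X$ is replaced by $\tilde X$ at a point of $\Pi^{\ell-1}$. We can now compare two fine steps with one coarse step.

\begin{lemma}\label{lem:two}
For $t\in\Pi^{\ell-1}\setminus\{T\}$ put $z=z_t$ and $z'=z_{t+h}$. In the scheme of level $\ell$,
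\[
U^j_{t+2h}-U^j_t=A^j_t(z+z')+M^j_t\big(Q(z+z')+z\wedge z'\big)+R_t,
\]
where the partial sums of $(R_t)$ are $\prec\rho_j^{1+\alpha}$.
\end{lemma}

\begin{proof}
Since $k\le j\le\ell-1$, neither the base points $\eta_k(\cdot)$ nor the packets in \eqref{eq:Phi} change between $t$ and $t+h$. Therefore
\[
\Phi^j_{t+h}-\Phi^j_t=\Psi^j_t\,(U^{j-1}_{t+h}-U^{j-1}_t).
\]
By \eqref{eq:step}, $U^{j-1}_{t+h}-U^{j-1}_t=A^{j-1}_tz+O_\prec(h)\prec h^{1/2}$. Expanding $G$, we find
\[
A^j_{t+h}=A^j_t+B^j_t(A^{j-1}_tz)+E_t,\qquad E_t\prec h^{(1+\alpha)/2}.
\]
Add the two steps \eqref{eq:step} and use \eqref{eq:chen}. This gives the stated identity with
\[
R_t=E_tz'+(M^j_{t+h}-M^j_t)Q(z').
\]
Both coefficients are known at time $t+h$, and $M^j_{t+h}-M^j_t\prec\rho_j^\alpha$ by Lemma \ref{lem:M}. By Lemma \ref{lem:bdg}, the partial sums are $\prec h^{(1+\alpha)/2}+h^{1/2}\rho_j^\alpha$. Finally, $h\le T\rho_j^2$.
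\end{proof}

The next theorem is the key estimate.

\begin{theorem}\label{thm:var}
Let $0<\gamma<(1+\alpha)/2$. For a packet of level $\ell$ and all $t\in[0,T]$,
\[
\|\langle\pi^+_t-\pi^-_t,P\rangle\|_2\le C2^{-\gamma\ell}.
\]
\end{theorem}

\begin{proof}
The case $\ell=0$ is clear. In a packet of level $\ell\ge1$, we shift the numbering in runs 3 and 4, so that the index $j$ refers to their sweep $j-1$. Quantities with index $j$ then use the packets $\pi^{j,k,i}$ in all four runs, and $\E_j$ fixes all quantities with index $j-1$. For a quantity $Y$ taking the value $Y^v$ in run $v$, write
\[
\Delta Y=\tfrac12(Y^1+Y^2-Y^3-Y^4).
\]
At points of $\Pi^{\ell-1}$, \eqref{eq:first} and Lemma \ref{lem:X} show that the four values of $U^{j-1}_t$ differ by $O_\prec(\rho_j)$. For $j\ge1$ the same holds for $\Phi^j_t$. By Lemma \ref{lem:M}, the four values of $M^j_t$ differ by $O_\prec(\rho_j^\alpha)$.

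Fix $\bar\ell$ and define the finite quantity
\[
w(t)=1+\sup\big\{2^{\gamma j}\|\Delta U^j_s\|_2:\ 1\le\ell\le\bar\ell,\ j\le\ell-\ell_0,\ s\in\Pi^{\ell-1},\ s\le t\big\}.
\]
Indices $j\le0$ contribute only a constant. We shall use repeatedly that a term $O_\prec(\rho_j^{1+\alpha})$ has $L^2$ norm at most $C2^{-\gamma j}$.

\medskip\noindent\textbf{Step 1: barycentres.}
Let $\pi$ have level $1\le k\le\bar\ell$. On $\Pi^{k-1}$, the integral $\int y\,(\pi^+_t-\pi^-_t)(dy)$ equals $\Delta U^{k-\ell_0}_t$. At the following midpoint it changes by the average of two steps \eqref{eq:step} and their reflections. In this average the terms linear in the Brownian increment cancel, and what remains is $\prec h_k$. Since $\gamma<1$,
\begin{equation}\label{eq:bary}
\Big\|\int y\,(\pi^+_t-\pi^-_t)(dy)\Big\|_2\le Cw(t)2^{-\gamma k}.
\end{equation}

\medskip\noindent\textbf{Step 2: the mean field.}
Let $j\ge1$ and $t\in\Pi^{\ell-1}\setminus\{T\}$. We claim that
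\begin{equation}\label{eq:DPhi}
\|\Delta\Phi^j_t\|_2\le Cw(t)2^{-\gamma j}.
\end{equation}
In this step $U^{(v)}$ denotes $U^{j-1}$ in run $v$. Let $S^3(U)$ and $S^4(U)$ be the sums \eqref{eq:Phi} for $\phi$, formed from the packets of runs 3 and 4 and evaluated along a path $U$. They involve only levels $k\le j-1$, and only values of $U$ on $\Pi^{\ell-1}$. In runs $v=1,2$,
\[
\Phi^j_t=\tfrac12\big(S^3(U^{(v)})+S^4(U^{(v)})\big)+\phi^j_t(U^{(v)},\pi^{j,j,1}).
\]
Consequently,
\[
\Delta\Phi^j_t=\frac12\sum_{v=1,2}\phi^j_t(U^{(v)},\pi^{j,j,1})+\Sigma,\qquad
\Sigma:=\frac14\sum_{v=1,2}\ \sum_{v'=3,4}\big(S^{v'}(U^{(v)})-S^{v'}(U^{(v')})\big).
\]

\emph{The new level.} By Taylor's formula and \eqref{eq:first},
\[
\phi^j_t(U^{(v)},\pi)=\langle\pi^+_t-\pi^-_t,f(U^{(v)}_t,\cdot)\rangle+O_\prec(\rho_j^{1+\alpha}).
\]
By \eqref{eq:taylor} and \eqref{eq:bary}, this has $L^2$ norm at most $Cw(t)2^{-\gamma j}$.

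\emph{The mean of $\Sigma$.} As in \eqref{eq:mean},
\[
\E_j\Sigma=\Delta\cT^{j-1}_t(U^{j-1},\nu^{j-1}_t)=\Delta f[U^{j-1}_t,\nu^{j-1}_t]+O_\prec(\rho_j^{1+\alpha}).
\]
So \eqref{eq:taylor} gives $|\E_j\Sigma|\le K|\Delta U^{j-1}_t|+O_\prec(\rho_j^{1+\alpha})$. This again has $L^2$ norm at most $Cw(t)2^{-\gamma j}$.

\emph{The fluctuation of $\Sigma$.} Let $U,U'$ be two of the paths $U^{(v)}$. Put $e=U-U'$ and $s=\eta_k(t)$, and let $\nu$ be a component of a packet. Then
\begin{align*}
\cT^k_t(U,\nu)-\cT^k_t(U',\nu)={}&\partial f[U_s,\nu]\,e_t+\big(f[U_s,\nu]-f[U'_s,\nu]-\partial f[U_s,\nu]\,e_s\big)\\
&+\big(\partial f[U_s,\nu]-\partial f[U'_s,\nu]\big)(U'_t-U'_s).
\end{align*}
The last two terms are $\prec\rho_j^{1+\alpha}$ and $\prec\rho_j^\alpha\rho_k$, respectively. We subtract the same identity at level $k-1$, and use Lemma \ref{lem:M} together with $\rho_k^\alpha\rho_j\le\rho_j^\alpha\rho_k$. This gives
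\[
\phi^k_t(U,\pi)-\phi^k_t(U',\pi)=\psi^k_t(U,\pi)\,e_t+O_\prec(\rho_j^\alpha\rho_k)\prec\rho_j^\alpha\rho_k .
\]
By Lemma \ref{lem:bdg}(c),
\[
\Sigma-\E_j\Sigma\prec\sum_{k<j}2^{(k-j)/2}\rho_j^\alpha\rho_k=j\rho_j^{1+\alpha}.
\]
The three estimates together prove \eqref{eq:DPhi}.

\medskip\noindent\textbf{Step 3: closing the estimate.}
Applying \eqref{eq:taylor} to $G$, we get
\[
\|\Delta A^j_t\|_2\le K\|\Delta U^{j-1}_t\|_2+K\|\Delta\Phi^j_t\|_2+C2^{-\gamma j}\le Cw(t)2^{-\gamma j}.
\]
Now use Lemma \ref{lem:two} for runs 1 and 2, and \eqref{eq:step} for runs 3 and 4. Exchanging $z$ and $z'$ preserves $z+z'$ and reverses the sign of $z\wedge z'$. With the extra superscripts indicating the run,
\begin{align*}
\Delta U^j_{t+2h}-\Delta U^j_t={}&(\Delta A^j_t)(z+z')+(\Delta M^j_t)\,Q(z+z')\\
&+\tfrac12(M^{j,1}_t-M^{j,2}_t)\,(z\wedge z')+\tfrac12(R^1_t+R^2_t).
\end{align*}
The first three coefficients are known at time $t$, and the second and third are $\prec\rho_j^\alpha$. By Lemmas \ref{lem:bdg} and \ref{lem:two}, the partial sums of all terms but the first are $\prec\rho_j^{1+\alpha}$. Lemma \ref{lem:bdg}(a), applied to the first term, then gives
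\[
w(t)^2\le C+C\int_0^tw(s)^2\,ds .
\]
Hence $w\le C$, uniformly in $\bar\ell$. The theorem follows from \eqref{eq:bary} and from \eqref{eq:taylor} with $g=P$, where $\prec$ is taken with $j=\ell$.
\end{proof}

\section{Complexity of the multilevel algorithms}

\subsection{Proof of Theorem \ref{thm:smooth}}

\begin{proof}
Let $\mathrm{cost}_\ell$ be the cost of a packet of level $\ell$. In sweep $j$, the level-$k$ part of \eqref{eq:Phi} is an affine function of $U^{j-1}_t$ on each of $2^k$ intervals. Forming these functions costs $O(2^{j-k}2^k)$, and evaluating them on $\Pi^\ell$ costs $O(2^\ell)$. The four runs share their packets, so
\[
\mathrm{cost}_\ell\le C(\ell+1)^22^\ell+\sum_{j=0}^{\ell-\ell_0}\sum_{k=0}^j2^{j-k}\,\mathrm{cost}_k .
\]
Suppose that $\mathrm{cost}_k\le\bar C2^{(1+\beta)k}$ for all $k<\ell$. Then the double sum is at most
\[
\frac{\bar C}{1-2^{-\beta}}\sum_{j\le\ell-\ell_0}2^{(1+\beta)j}\le\frac{2^{1-\ell_0}}{1-2^{-\beta}}\,\bar C2^{(1+\beta)\ell}\le\tfrac12\bar C2^{(1+\beta)\ell}.
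\]
Choosing $\bar C$ large enough, induction gives $\mathrm{cost}_\ell\le\bar C2^{(1+\beta)\ell}$ for all $\ell$.

Apply Theorem \ref{thm:var} with $2\gamma=1+3\beta$. Given $N\ge1$, put $N_\ell=\lceil N2^{-(1+2\beta)\ell}\rceil$, and let $L$ be the least integer with $2^{(1+3\beta)L}\ge N$. With independent packets $\pi^{\ell,i}$ of level $\ell$, define
\[
\cM_t=\sum_{\ell=0}^L\frac1{N_\ell}\sum_{i=1}^{N_\ell}\big(\pi^{\ell,i,+}_t-\pi^{\ell,i,-}_t\big).
\]
By \eqref{eq:packet}, $\E\cM_t=\nu^L_t$. By Lemma \ref{lem:strong}, $\langle\nu^\ell_t,P\rangle\to\E[P(X_t)]$ as $\ell\to\infty$. Hence the bias is at most $\sum_{\ell>L}C2^{-\gamma\ell}\le CN^{-1/2}$. The variance is at most $CN^{-1}\sum_\ell2^{-\beta\ell}\le C/N$. The cost is at most
\[
CN\sum_\ell2^{-\beta\ell}+C2^{(1+\beta)L}\le CN .
\]
Taking $N$ to be a large multiple of $\eps^{-2}$ proves the first claim.

For the second claim we randomise the level, as in \cite{RG}. Draw $\ell$ with probability $p_\ell$ proportional to $2^{-(1+2\beta)\ell}$. Generate one packet of that level and return $p_\ell^{-1}\langle\pi^+_t-\pi^-_t,P\rangle$. The mean of this estimator is $\E[P(X_t)]$. Its second moment and its expected cost are both at most $C\sum_\ell2^{-\beta\ell}$.
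\end{proof}

\begin{remark}\label{rem:fd}
Fix $\eps$, and replace $\partial f$ and $DG$ by coordinatewise difference quotients. These are bounded uniformly in the step, and they converge locally uniformly as the step tends to zero. Thus each of the finitely many computed quantities converges almost surely, and it is dominated by a polynomial in the norms of the random inputs. So the estimator converges in $L^2$, uniformly in $t$. For a sufficiently small step, function values alone therefore give error $2\eps$ at cost $C(d+m)\eps^{-2}$.
\end{remark}

\subsection{Lipschitz kernels and proof of Theorem \ref{thm:lip}}

Without \hHol{} the cancellations above are lost, and we cannot afford a new set of samples for each particle. Instead, all particles share one pool of samples per level. Pools ordered by level also appear in \cite{Ric,BS}. As in \cite{HKN}, we telescope in both arguments of $f$. This avoids any Lipschitz estimate for $f$ integrated against a signed measure.

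Fix $L\ge1$, and put $n_{\ell,k}=L2^{\ell-k}$ and $N_k=n_{L,k}$. An \emph{input} is a copy $\omega$ of $(\xi,W)$. For $0\le k\le L$, pool $k$ consists of inputs $\omega^{k,1},\dots,\omega^{k,N_k}$, and all these inputs are independent. For an input $\omega$ set $Y^0_t(\omega)=\xi$. For $1\le\ell\le L$ define
\begin{align*}
H^{k,i}_s(\omega)&=f\big(Y^k_s(\omega),Y^k_s(\omega^{k,i})\big)-f\big(Y^{k-1}_s(\omega),Y^{k-1}_s(\omega^{k,i})\big),\\
\widehat\Phi^\ell_s(\omega)&=\sum_{k=0}^{\ell-1}\frac1{n_{\ell,k}}\sum_{i=1}^{n_{\ell,k}}H^{k,i}_s(\omega),\\
Y^\ell_t(\omega)&=\xi+\int_0^{\eta_\ell(t)}G\big(Y^{\ell-1}_s(\omega),\widehat\Phi^\ell_s(\omega)\big)\,dZ_s .
\end{align*}
Terms with index $-1$ are omitted. The integrand is piecewise constant, and $Y^\ell$ uses only pools $0,\dots,\ell-1$. For a member of pool $k$ we compute only $Y^0,\dots,Y^k$. The estimator is
\[
\cM_t=\sum_{k=0}^L\frac1{N_k}\sum_{i=1}^{N_k}\big(\delta_{Y^k_t(\omega^{k,i})}-\delta_{Y^{k-1}_t(\omega^{k,i})}\big).
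\]

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $\omega$ be independent of the pools, and let $X$ be the solution that it drives. Put
\[
e_k(s)=\E|Y^k_s(\omega)-X_s|^2,\qquad a(t)=1+\max_{k\le L}\sup_{s\le t}2^ke_k(s)<\infty .
\]
A member of pool $k$ is independent of the earlier pools, so it has the same errors $e_0,\dots,e_k$. By \hLip,
\begin{equation}\label{eq:H}
\E|H^{k,i}_s|^2\le C2^{-k}a(s).
\end{equation}

Let $\hat\nu^k_s$ be the conditional law of $Y^k_s(\omega)$ given the pools. It depends only on the pools before $k$, and $\E\,\mathcal W_2(\hat\nu^k_s,\mu_s)^2\le e_k(s)$. Given $\omega$ and the pools before $k$, the variables $(H^{k,i}_s)_i$ are independent with common mean
\[
f[Y^k_s,\hat\nu^k_s]-f[Y^{k-1}_s,\hat\nu^{k-1}_s].
\]
These means telescope to $f[Y^{\ell-1}_s,\hat\nu^{\ell-1}_s]$. The centred terms are martingale differences in $(k,i)$, and so they are orthogonal. Hence
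\[
\E|\widehat\Phi^\ell_s-\Phi^*_s|^2\le Ce_{\ell-1}(s)+Ca(s)\sum_{k<\ell}\frac{2^{-k}}{n_{\ell,k}}\le C2^{-\ell}a(s).
\]
Lemmas \ref{lem:bdg}(a) and \ref{lem:X} now give $a(t)\le C+C\int_0^ta(s)\,ds$, and therefore $a\le C$. In particular, $\sup_t\E|Y^L_t-X_t|^2\le C2^{-L}$.

The same telescoping and orthogonality, applied to $P$, give
\[
\E\big(\langle\cM_t,P\rangle-\E[P(X_t)]\big)^2\le Ce_L(t)+C\sum_{k\le L}\frac{2^{-k}}{N_k}\le C2^{-L}.
\]
We choose $L$ so that $2^L$ is a large multiple of $\eps^{-2}$.

Each $H^{k,i}$ takes at most $2^k$ values on $[0,T)$. Forming $\widehat\Phi^\ell$ thus costs $C\sum_{k<\ell}n_{\ell,k}2^k\le CL^22^\ell$. So a member of pool $k$ costs $CL^22^k$, and the total cost is at most $CL^2\sum_kN_k2^k\le CL^42^L$.

In case (a), $\widehat\Phi^\ell$ is the same for all inputs and is computed only once. A member of pool $k$ then costs $C2^k$, and the total cost is at most $CL^22^L$.

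In case (b), we use random batches of size one, in the spirit of \cite{JLL}. On each interval of $\Pi^\ell$, draw $k\ge0$ with probability $p_k$ proportional to $2^{-k/2}$. If $k<\ell$, draw $i$ uniformly from $\{1,\dots,n_{\ell,k}\}$ and use $p_k^{-1}H^{k,i}_s$ as the drift. Otherwise use zero. These draws are independent for different intervals and different $\ell$, and they are regarded as part of the input.

Given the pools, $(\xi,W)$ and the draws at lower levels, the new drift has mean $\widehat\Phi^\ell_s$ and is independent across intervals. By \eqref{eq:H}, its second moment is at most $Ca(s)\sum_kp_k^{-1}2^{-k}\le Ca(s)$. So the replacement adds at most $Ch_\ell\int_0^ta(s)\,ds$ to the bound on $e_\ell(t)$, and the error analysis is otherwise unchanged. Each step now costs $O(1)$, which gives a total cost of at most $CL^22^L$.
\end{proof}

\section{Lower bounds}

We construct a random equation with many types of particle. For each type, the payoff hides one random sign at each of about $\log N$ distances from a set that contains, up to a small error, the likely terminal values. To read a sign, an algorithm must first find a point that close to this set, which takes many evaluations of $\sigma$.

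Notation in this section is local. Fix $\kappa$ and $N$, put $L=\lfloor\log_{16}N\rfloor$, and for $1\le\ell\le L$ define
\[
\delta_\ell=\frac{\ell^\kappa4^{-\ell}}{32},\qquad a_\ell=\frac{4^\ell}{10\sqrt N},\qquad g=\sum_{\ell=1}^La_\ell\delta_\ell\ge\frac{L^{1+\kappa}}{640\sqrt N}.
\]
Then $\delta_{\ell+1}\le\delta_\ell/2$, $\sum_\ell\delta_\ell\le1$ and $a_\ell\le1/10$. Choose $\tau\in(0,1)$ and an integer $n$ such that
\begin{equation}\label{eq:tau}
2\tau\le g/4,\qquad ng^2\ge1600,\qquad 2n^{-1/2}+2\tau+\sqrt{2\tau}\le\delta_L .
\end{equation}

\subsection{Construction of the random equation}

Let $W,W'$ be independent $R$-dimensional Brownian motions, and put $\Xi=R^{-1}\int_0^1W_t\otimes dW'_t$. We denote singular values, in decreasing order, by $s_k(\cdot)$.

\begin{lemma}\label{lem:net}
There exist $R\ge2N$ and a finite set $\cK$ of $R\times R$ matrices with the following properties. Every $Y\in\cK$ satisfies $|Y|\le1$ and $s_k(Y)\ge1/(4k)$ for $k\le2N$. With probability at least $1-\tau$,
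\begin{equation}\label{eq:typical}
|\Xi|\le1,\qquad \dist(\Xi,\cK)\le\tau,\qquad \sup_{t\le1}|W_t|\le2\sqrt R .
\end{equation}
\end{lemma}

\begin{proof}
The Karhunen--Lo\`eve expansion of $W$ gives
\[
\Xi=R^{-1}\sum_{k\ge1}\lambda_k\,\gamma_k\otimes\gamma'_k,\qquad\lambda_k=\frac1{\pi(k-\frac12)},
\]
where all $\gamma_k,\gamma'_k$ are independent standard Gaussian vectors in $\R^R$. The part of the sum with $k>k_0$ has mean square norm $\sum_{k>k_0}\lambda_k^2$. As $R\to\infty$, the vectors $R^{-1/2}\gamma_k$, $k\le k_0$, become orthonormal, and so do the vectors $R^{-1/2}\gamma'_k$. Hence, in probability, $s_k(\Xi)\to\lambda_k>1/(4k)$ and $|\Xi|^2\to\sum_k\lambda_k^2=1/2$.

The last event in \eqref{eq:typical} has probability tending to one, by Doob's inequality for $|W_t|^2-Rt$. Fix a large $R$, and let $\cK$ be a finite $\tau$-net in the compact set of matrices with the required bounds.
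\end{proof}

The remaining parameter is a dimension $J\ge2NR$. It tends to infinity with all the others fixed. For $1\le i,j\le n$, let $\Theta_i$ and $\zeta_{ij}$ be independent $J\times R$ matrices with independent $N(0,1/J)$ entries. Put $\bar\Theta_i=\Theta_i+\kappa n^{-1}\sum_j\zeta_{ij}$. By the law of large numbers, the event
\[
\cE=\big\{\|\Theta_i^\top\Theta_i-I\|\le\tau,\ \ \|\zeta_{ij}\|\le2,\ \ \|\bar\Theta_i-\Theta_i\|\le2n^{-1/2}\ \text{ for all }i,j\big\}
\]
has probability $1-o(1)$.

The state is $x=(u,w,v)\in\R^n\times\R^R\times\R^{J\times R}$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. The functions $\chi_i(u)=(1-2|u-e_i|)^+$ have disjoint supports. Let $\bar w$ be the projection of $w$ onto the ball of radius $2$, and define
\[
F(x,x')=\begin{cases}\sum_i\chi_i(u)\,\Theta_i\bar w,&\kappa=0,\\[2pt]
\sum_{i,j}\chi_i(u)\chi_j(u')\,(\Theta_i+\zeta_{ij})\bar w,&\kappa=1.\end{cases}
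\]
We consider the equation
\[
du_t=0,\qquad dw_t=R^{-1/2}dW_t,\qquad dv_t=R^{-1/2}F[X_t,\mu_t]\otimes dW'_t,
\]
started from $(e_i,0,0)$ with $i$ uniform on $\{1,\dots,n\}$. It has the form \eqref{eq:kernels} with $b=0$. On $\cE$, its kernel $\sigma$ is bounded and Lipschitz with absolute constants. On the event \eqref{eq:typical}, a particle of type $i$ ends at $v_1=\bar\Theta_i\Xi$.

To define the payoff, put
\[
\varrho_i(v)=\min_{Y\in\cK}\Big(\big(|v|^2-2\langle\Theta_i^\top v,Y\rangle+(1+\tau)|Y|^2\big)^+\Big)^{1/2}.
\]
This depends on $\Theta_i$ only through $\Theta_i^\top v$. The inner expression equals
\[
|v-\Theta_iY|^2+\big\langle Y,((1+\tau)I-\Theta_i^\top\Theta_i)Y\big\rangle .
\]
On $\cE$ the second term lies in $[0,2\tau]$, and it does not depend on $v$. So on $\cE$ the function $\varrho_i$ is $1$-Lipschitz, and
\begin{equation}\label{eq:varrho}
\dist(v,\Theta_i\cK)\le\varrho_i(v)\le\dist(v,\Theta_i\cK)+\sqrt{2\tau}.
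\end{equation}

Let $\omega_{i\ell}\in\{-1,1\}$ be independent signs, independent of the matrices. Under hypothesis $H_+$ they have mean $a_\ell$, and under $H_-$ they have mean $-a_\ell$. Define
\begin{equation}\label{eq:payoff}
P(x)=\sum_i\chi_i(u)\sum_{\ell=1}^L\omega_{i\ell}\min\big\{\delta_\ell,\,(2\delta_\ell-\varrho_i(v))^+\big\}.
\end{equation}
The $\ell$th term varies only when $\varrho_i\in(\delta_\ell,2\delta_\ell)$, and these intervals are disjoint. Hence $|P|\le1$, and $P$ is $3$-Lipschitz on $\cE$. Thus \hLip{} holds on $\cE$ with an absolute constant $K_0$.

Let $\mathcal I=\E[P(X_1)]$, where the matrices and signs are held fixed. On $\cE$ and \eqref{eq:typical}, the bounds \eqref{eq:tau} and \eqref{eq:varrho} give $\varrho_i(\bar\Theta_i\Xi)\le\delta_L$. Therefore, on $\cE$,
\[
\Big|\mathcal I-\frac1n\sum_{i,\ell}\omega_{i\ell}\delta_\ell\Big|\le2\tau\le g/4 .
\]
Under $H_\pm$, the sum has mean $\pm g$ and variance at most $1/n$. By Chebyshev's inequality and \eqref{eq:tau},
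\begin{equation}\label{eq:gap}
\mathbb P_\pm\big(\cE\text{ holds and }\pm\mathcal I\ge g/2\big)\ge0.99-o(1).
\end{equation}

\subsection{Information available to an algorithm}

Say that a query has type $i$ if $\chi_i(u)>0$. Queries without a type carry no information. Let $t_i$ be the number of queries of type $i$ made to $\sigma$ so far. Call level $\ell$ \emph{open} for $i$ if $t_i\ge16^\ell$. In the \emph{ideal run} of an algorithm, each query to $P$ is answered by \eqref{eq:payoff} with the sum restricted to the open levels.

\begin{lemma}\label{lem:ideal}
Under either hypothesis, the ideal run and the true run coincide with probability $1-o(1)$, uniformly over algorithms that make at most $N$ queries.
\end{lemma}

\begin{proof}
We analyse the ideal run, conditionally on the signs and on the random seed of the algorithm. Put $\Gamma_i=(\Theta_i,\zeta_{i1},\dots,\zeta_{in})$. The answer to a query of type $i$ to $\sigma$ is determined by one vector $(\Theta_i+\kappa\zeta_{ij})\bar w$. This is the product of $\Gamma_i$ with a vector on the right. The answer to a query of type $i$ to $P$ is determined by $v^\top\Gamma_i$. We include all these products in the history.

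Suppose that a standard Gaussian vector is observed through adaptively chosen linear functionals. By induction, its conditional law is Gaussian, with covariance equal to the projection onto the orthogonal complement of those functionals. This fact is commonly used for matrix--vector queries; see, for example, \cite{SWYZ}.

Let $S\subset\R^J$ be the span of the columns of the earlier queries $v$ of type $i$. Then $\dim S\le NR\le J/2$. Let $E$ be the span of the vectors that have multiplied $\Gamma_i$ on the right. Write $\Lambda$ for orthogonal projections. Given the history, $\Gamma_i$ has covariance $J^{-1}\Lambda_{S^\perp}\otimes\Lambda_{E^\perp}$. So for $Y\in\cK$, the matrix $\Theta_iY$ has covariance
\begin{equation}\label{eq:cov}
\mathcal V=J^{-1}\Lambda_{S^\perp}\otimes Y^\top\Sigma Y,
\end{equation}
where $\Sigma$ is the upper left $R\times R$ block of $\Lambda_{E^\perp}$.

The matrix $\Sigma$ is the conditional covariance of a standard Gaussian vector $\theta$, given at most $t_i$ observations $\langle\theta+\kappa\zeta_j,\bar w\rangle$, where the $\zeta_j$ are independent standard Gaussian vectors. Hence
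\[
\Sigma=I-\Lambda_0\quad\text{if }\kappa=0,\qquad \Sigma^{-1}=I+\sum_j\Lambda_j\quad\text{if }\kappa=1 .
\]
Here $\Lambda_0$ projects onto the span of the vectors $\bar w$, and $\Lambda_j$ onto the span of those used with index $j$. In both cases the total rank is at most $t_i$.

Suppose that the next query is to $P$, with type $i$ and last component $v$. If all levels are open, the two answers agree. Otherwise let $\ell$ be the first level that is not open, and put $t=16^\ell$, so that $t_i<t\le N$. Let $o_k$ be the left singular vectors of $Y$, and set
\[
V=\tr(Y^\top\Sigma Y)=\sum_ks_k(Y)^2\langle o_k,\Sigma o_k\rangle .
\]
If $\kappa=0$, the terms with $k\le2t$ give
\[
V\ge\frac{2t-t_i}{(8t)^2}\ge\frac1{64t}.
\]
If $\kappa=1$, we use $\langle o,\Sigma o\rangle\langle o,\Sigma^{-1}o\rangle\ge1$ for unit vectors $o$, and then the Cauchy--Schwarz inequality:
\[
V\ge\sum_{k\le t}\frac{s_k(Y)^2}{\langle o_k,\Sigma^{-1}o_k\rangle}\ge\frac{\big(\sum_{k\le t}s_k(Y)\big)^2}{t+t_i}\ge\frac{(\log t)^2}{32t}\ge\frac{\ell^2}{64t}.
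\]
In both cases $V\ge16\delta_\ell^2$.

Given the history, $\mathcal Z=v-\Theta_iY$ is Gaussian with covariance \eqref{eq:cov}. We have $\tr\mathcal V\ge V/2$ and $\|\mathcal V\|\le V/J$. Therefore, conditionally,
\[
\E|\mathcal Z|^2\ge V/2\ge8\delta_\ell^2,\qquad \mathrm{Var}\,|\mathcal Z|^2\le4\|\mathcal V\|\,\E|\mathcal Z|^2\le\frac8J\big(\E|\mathcal Z|^2\big)^2 .
\]
Chebyshev's inequality gives $\mathbb P(|\mathcal Z|\le2\delta_\ell)\le32/J$.

Take a union bound over $Y\in\cK$ and over the queries. With probability at least $1-32N\,\#\cK/J$, every such query satisfies $\dist(v,\Theta_i\cK)>2\delta_\ell$. On $\cE$, it then follows from \eqref{eq:varrho} that the levels that are not open contribute nothing to \eqref{eq:payoff}. So the two runs agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Condition on the matrices and on the seed, which have the same law under $H_+$ and $H_-$. The ideal run is then determined by the signs at the levels that become open. Which signs are opened next depends only on those opened before.

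The relative entropy of a sign with mean $a_\ell$ with respect to one with mean $-a_\ell$ is $a_\ell\log\frac{1+a_\ell}{1-a_\ell}\le3a_\ell^2$. In every run, with the final values of the $t_i$,
\[
\sum_i\ \sum_{\ell:\,16^\ell\le t_i}3a_\ell^2\le\frac3{100N}\sum_i\frac{16}{15}\,t_i\le0.032 .
\]
By the chain rule and Pinsker's inequality, the laws of the ideal output under $H_+$ and $H_-$ are within $0.13$ in total variation.

Choose the hypothesis $H_\pm$ by a fair coin. The ideal output $\widehat{\mathcal I}$ then satisfies $\pm\widehat{\mathcal I}\le0$ with probability at least $0.43$. Now take $J$ large, and combine this with \eqref{eq:gap} and Lemma \ref{lem:ideal}. With probability at least $0.4$, the event $\cE$ holds and the true output has error at least $g/2$. Hence some realisation of the data in $\cE$ has mean-square error at least $g^2/10$. Since $g\ge c(\log N)^{1+\kappa}N^{-1/2}$ for an absolute constant $c>0$, the theorem follows.
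\end{proof}

\appendix

\section{Auxiliary lemmas}

\begin{lemma}\label{lem:bdg}
Let $p\ge2$. For adapted coefficients with values in Euclidean spaces, the following bounds hold with $C=C(p,T)$.
\begin{itemize}
\item[(a)] $\|\int_0^tA_s\,dZ_s\|_p^2\le C\int_0^t\|A_s\|_p^2\,ds$.
\item[(b)] $\|\sum_sM_sQ(z_s)\|_p^2\le Ch^2\sum_s\|M_s\|_p^2$, where $s$ runs over points of a grid with step $h$. The same holds with $z_s\wedge z_{s+h}$ in place of $Q(z_s)$, when $s$ runs over every second point.
\item[(c)] If $\zeta_1,\dots,\zeta_n$ are i.i.d.\ given a $\sigma$-algebra $\mathcal G$, then
\[
\Big\|\frac1n\sum_i\zeta_i-\E[\zeta_1\mid\mathcal G]\Big\|_p\le Cn^{-1/2}\|\zeta_1\|_p .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (c) follow from the Burkholder--Davis--Gundy inequality in Hilbert space, whose constant depends only on $p$, and from Minkowski's inequality. By It\^o's formula,
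\[
Q(z_s)=\frac12\int_s^{s+h}\big((Z_u-Z_s)\otimes dZ_u+dZ_u\otimes(Z_u-Z_s)\big),
\]
and clearly $z_s\wedge z_{s+h}=\int_{s+h}^{s+2h}z_s\wedge dZ_u$. So both sums in (b) are integrals against $Z$. By (a), their integrands have $L^p$ norm at most $Ch^{1/2}\|M_s\|_p$. A second application of (a) proves (b).
\end{proof}

\begin{lemma}\label{lem:X}
Assume \hLip{} and $\|\xi\|_p<\infty$, where $p\ge2$. Then
\[
\|X_t\|_p\le C,\qquad \|X_t-X_s\|_p+\|A^*_t-A^*_s\|_p\le C|t-s|^{1/2}.
\]
Let $\tilde X$ be the solution obtained by exchanging the Brownian increments over the two halves of each interval of $\Pi^{\ell-1}$. Then $\|X_t-\tilde X_t\|_p\le Ch_\ell^{1/2}$ for $t\in\Pi^{\ell-1}$.
\end{lemma}

\begin{proof}
The first bounds follow from Lemma \ref{lem:bdg}(a) and Gronwall's lemma. They show that the coefficient $(t,x)\mapsto G(x,f[x,\mu_t])$, which is Lipschitz in $x$, is $\frac12$-H\"older in $t$. The processes $X$ and $\tilde X$ solve the SDE with this coefficient, and they have the same Euler approximation on $\Pi^{\ell-1}$. By the same two tools, each is within $Ch_\ell^{1/2}$ of this approximation in $L^p$.
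\end{proof}

\begin{lemma}\label{lem:stt}
Suppose, as in \cite{STT}, that $f=(b,\sigma)$ has bounded continuous derivatives $\partial_xf$, $\partial_x^2f$ and $\partial_yf$, and a continuous derivative $\partial_y^2f$ bounded by $C(1+|y|^q)$. Suppose also that $P\in C_b^2$ and that $\mu_0$ has all moments. Then \eqref{eq:kernels} satisfies \hLip{} and \hHol{} with $\alpha=1/2$, for some $K$.
\end{lemma}

\begin{proof}
Only the regularity of each first derivative of $f$ in the other variable needs an argument. Compare the derivative with a difference quotient of step $s\le1$, and use that $f$ is Lipschitz. This gives
\begin{align*}
\|\partial_xf(x,y)-\partial_xf(x,y')\|&\le C\big(s+|y-y'|/s\big),\\
\|\partial_yf(x,y)-\partial_yf(x',y)\|&\le C\big(s(1+|y|^q)+|x-x'|/s\big).
\end{align*}
If the increment is at most $1$, take $s$ to be its square root. Otherwise use the boundedness of $Df$.
\end{proof}

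\begin{thebibliography}{99}

\bibitem{BHST} N.~Ben Rached, A.-L.~Haji-Ali, S.~M.~Subbiah Pillai and R.~Tempone. Multi-index importance sampling for McKean--Vlasov stochastic differential equations. arXiv:2307.05149.

\bibitem{BS} A.~Bouillon and G.~Samaey. Convergence of a single-ensemble multilevel scheme for McKean--Vlasov SDEs. arXiv:2609.10000, 2026.

\bibitem{CDMR} J.~Creutzig, S.~Dereich, T.~M\"uller-Gronbach and K.~Ritter. Infinite-dimensional quadrature and approximation of distributions. \emph{Found. Comput. Math.} 9, 2009.

\bibitem{EHJK} W.~E, M.~Hutzenthaler, A.~Jentzen and T.~Kruse. Multilevel Picard iterations for solving smooth semilinear parabolic heat equations. \emph{Partial Differ. Equ. Appl.} 2, 2021.

\bibitem{Gil} M.~B.~Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56, 2008.

\bibitem{GS} M.~B.~Giles and L.~Szpruch. Antithetic multilevel Monte Carlo estimation for multi-dimensional SDEs without L\'evy area simulation. \emph{Ann. Appl. Probab.} 24, 2014.

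\bibitem{HT} A.-L.~Haji-Ali and R.~Tempone. Multilevel and multi-index Monte Carlo methods for the McKean--Vlasov equation. \emph{Stat. Comput.} 28, 2018. arXiv:1610.09934.

\bibitem{Hei} S.~Heinrich. Multilevel Monte Carlo methods. In \emph{Large-Scale Scientific Computing}, Springer, 2001.

\bibitem{HKN} M.~Hutzenthaler, T.~Kruse and T.~A.~Nguyen. Multilevel Picard approximations for McKean--Vlasov stochastic differential equations. \emph{J. Math. Anal. Appl.} 507, 2022. arXiv:2103.10870.

\bibitem{JLL} S.~Jin, L.~Li and J.-G.~Liu. Random batch methods (RBM) for interacting particle systems. \emph{J. Comput. Phys.} 400, 2020.

\bibitem{McK} H.~P.~McKean. A class of Markov processes associated with nonlinear parabolic equations. \emph{Proc. Natl. Acad. Sci. USA} 56, 1966.

\bibitem{NNS} A.~Neufeld, T.~A.~Nguyen and P.~Schmocker. Multilevel Picard approximations for McKean--Vlasov stochastic differential equations with nonconstant diffusion. arXiv:2502.03205.

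\bibitem{RG} C.-H.~Rhee and P.~W.~Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.} 63, 2015.

\bibitem{Ric} L.~F.~Ricketson. A multilevel Monte Carlo method for a class of McKean--Vlasov processes. arXiv:1508.02299.

\bibitem{SWYZ} X.~Sun, D.~P.~Woodruff, G.~Yang and J.~Zhang. Querying a matrix through matrix-vector products. arXiv:1906.05736.

\bibitem{Szn} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Springer, 1991.

\bibitem{STT} L.~Szpruch, S.~Tan and A.~Tse. Iterative multilevel particle approximation for McKean--Vlasov SDEs. \emph{Ann. Appl. Probab.} 29, 2019. arXiv:1706.00907.

\bibitem{ST} L.~Szpruch and A.~Tse. Antithetic multilevel sampling method for nonlinear functionals of measure. \emph{Ann. Appl. Probab.} 31, 2021. arXiv:1903.07063.

\end{thebibliography}
\end{document}
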